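\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\sym}{\mathrm{sym}}

\begin{document}

\title[De Bruijn sequences and a symbolic Jarn\'ik theorem]{The dimension of uniformly de Bruijn sequences and a symbolic Jarn\'ik theorem on fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the set of numbers having a base $b$ expansion with digits in a fixed set of size $k\geq 2$. Fishman, Merrill, and Simmons gave upper and lower bounds for the Hausdorff dimension of the set of points of $F$ with uniformly de Bruijn expansions. We show that this dimension equals $\frac{\log(k!)}{k\log k}\HD(F)$, and we find the exact dimension when the de Bruijn property is imposed at any prescribed infinite set of orders. We also prove their conjecture that the badly symbolically approximable points have full dimension in $F$. No separation condition on $F$ is needed.
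\end{abstract}

\maketitle

\section{Introduction}

This paper settles two questions about dimension that arise where de Bruijn sequences meet Diophantine approximation on fractals. We begin with an informal account, leaving precise statements to Sections \ref{secDB} and \ref{secheight}.

In the classical theory, Dirichlet's theorem gives a rate at which every irrational number can be approximated by rationals. The numbers for which this rate cannot be improved by more than a constant factor are called badly approximable, and Jarn\'ik proved that they form a set of full Hausdorff dimension. Mahler \cite{Mahler} asked how well points of the Cantor set can be approximated by rationals that belong to the Cantor set. Broderick, Fishman, and Reich \cite{BFR} proved a Dirichlet-type theorem for this problem. Their argument really controls the \emph{symbolic height} of a rational, which is the unreduced denominator read off from its eventually periodic expansion. This height was studied by Fishman and Simmons \cite{FS}, and later by Tan, Wang, and Wu \cite{TWW} and Baker \cite{Baker} in connection with Khintchine-type theorems.

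The first step towards an analogue of Jarn\'ik's theorem was taken by Fishman, Merrill, and Simmons \cite{FMS}. Under the strong separation condition, they showed that points with \emph{uniformly de Bruijn} expansions are badly approximable for the symbolic height. Building on a construction of Becher and Heiber \cite{BH}, they proved that such points form a set of positive but not full dimension. For the Cantor ternary set, their bounds place this dimension between $1/49$ and $1/2$ times the dimension of the Cantor set. They conjectured that the badly symbolically approximable points nevertheless have full dimension \cite[Section 6]{FMS}. We know of no later improvement of their bounds.

We first show that the upper bound of \cite{FMS} is the exact value (Corollary \ref{cormain}). This follows from a dimension formula valid for any prescribed set of orders (Theorem \ref{thmmain}). We then prove the conjecture (Theorem \ref{thmjarnik} and Corollary \ref{corjarnik}), with or without strong separation. When $F=[0,1]$, our theorem says that for a set of $x$ of dimension one, the points $x,bx,\ldots,b^Nx$ are $c(x)/N$-separated modulo one for every $N$. For the related problem of finding well-separated \emph{periodic} orbits, see Kong, Wang, and Yu \cite{KWY}.

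From \cite{BH} we take the idea of extending a word by an Eulerian circuit in what remains of a de Bruijn graph, and from \cite{FMS} the scheme of feeding random extensions into the mass distribution principle. To these we add three standard devices: the joining of cycles, familiar from shift register sequences \cite{Fredricksen}; the permutation of the pieces of a word between occurrences of a repeated subword \cite{Ukkonen,KMUW}; and a marker construction of Rokhlin towers, as in symbolic dynamics \cite{Krieger}.

\section{De Bruijn sequences with prescribed orders}\label{secDB}

Throughout, $b\geq2$ is an integer and $A\subset\{0,\ldots,b-1\}$ is an alphabet with $k=\#A\geq2$. We write $\N=\{1,2,\ldots\}$ and
\[
\pi(\omega)=\sum_{i\geq1}\omega_ib^{-i}\quad(\omega\in A^\N),\qquad F=\pi(A^\N),\qquad \delta=\HD(F)=\frac{\log k}{\log b}.
\]
A \emph{de Bruijn sequence of order $n$} is a word of length $k^n+n-1$ in which each element of $A^n$ occurs exactly once. For $\omega\in A^\N$, let $B_\omega$ be the set of $n\in\N$ such that $\omega$ begins with a de Bruijn sequence of order $n$. Following \cite{FMS}, we call $\omega$ \emph{infinitely de Bruijn} if $B_\omega$ is infinite, \emph{uniformly de Bruijn} if $B_\omega$ is infinite with bounded gaps, and \emph{totally de Bruijn} if $B_\omega=\N$. Put
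\[
\beta_k=\frac{\log(k!)}{k\log k}.
\]
By \cite[Theorem 2.1]{FMS}, the points with uniformly de Bruijn expansions form a set of dimension between $\alpha_k\delta$ and $\beta_k\delta$, where $\alpha_2=1/49$, $\alpha_3\approx0.02$, and $\alpha_k=\log((k-2)!)/(k\log k)$ for $k\geq4$.

For an infinite set $B=\{n_1<n_2<\cdots\}\subset\N$, define
\[
S(B)=\{\pi(\omega):B\subset B_\omega\},\qquad \rho(B)=\limsup_{j\to\infty}\sum_{i<j}k^{n_i-n_j}.
\]

\begin{theorem}\label{thmmain}
Let $B\subset\N$ be infinite. If $k=2$, assume that $B$ contains no pair $\{n,n+1\}$ with $n\geq2$.\footnote{Otherwise $S(B)$ is empty. A binary de Bruijn sequence of order $n\geq2$ begins and ends with the same $n-1$ letters, so up to renaming the letters it contains $10^n1$. An extension of order $n+1$ would contain $10^{n+1}$, and hence a second copy of $10^n$.} Then
\[
\HD(S(B))=\big(\beta_k-(1-\beta_k)\rho(B)\big)\delta.
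\]
\end{theorem}

\begin{corollary}\label{cormain}
The points of $F$ with a uniformly de Bruijn expansion form a set of Hausdorff dimension exactly $\beta_k\delta$, and so do those with an infinitely de Bruijn expansion. If $k\geq3$, the points with a totally de Bruijn expansion form a set of dimension
\[
\frac{\log((k-1)!)}{(k-1)\log k}\,\delta.
\]
\end{corollary}

For example, in the Cantor ternary set the uniformly de Bruijn points have dimension $\delta/2$, while $S(2\N)$ has dimension $\delta/3$.

\section{Preliminaries}

The \emph{de Bruijn graph} $G_n$ has vertex set $A^n$ and edge set $A^{n+1}$, each edge going from its prefix to its suffix. Paths may repeat vertices and edges. A directed graph is called connected if its underlying undirected graph is.

Let $W$ be a nonempty word of length $|W|$, and let $W^\infty=WW\cdots$. The \emph{cyclic $n$-blocks} of $W$ are the subwords of $W^\infty$ of length $n$ that start at positions $1,\ldots,|W|$. They are the successive vertices of a closed path of length $|W|$ in $G_n$. Conversely, every closed path with a specified starting point comes from a unique word, spelled by the first letters of its vertices.

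We call $W$ \emph{$n$-simple} if its cyclic $n$-blocks are distinct; it is then $n'$-simple for all $n'\geq n$. An $n$-simple word of length $k^n$ is a \emph{de Bruijn cycle of order $n$}. In that case the first $k^n+n-1$ letters of $W^\infty$ form a de Bruijn sequence of order $n$.

The next lemma is the extension argument of \cite{BH}, in the generality that we need.

\begin{lemma}\label{lemextend}
Let $W$ be $n$-simple. Suppose that $m\geq n+2$, or that $m=n+1$ and $k\geq3$. Let $X$ be obtained from $G_{m-1}$ by deleting the edges that are cyclic $m$-blocks of $W$, and let $x_0$ be the first cyclic $(m-1)$-block of $W$.
\begin{itemize}
\item[(i)] The in-degree and out-degree of a vertex $x$ of $X$ have a common value $d_x$. It is $k-1$ if $x$ is a cyclic block of $W$, and $k$ otherwise.
\item[(ii)] The graph $X$ is connected, and so has an Eulerian circuit from $x_0$.
\item[(iii)] Appending any such circuit to the closed path of $W$ gives a de Bruijn cycle $W'$ of order $m$. The word $W'$ begins with $W$, and $(W')^\infty$ agrees with $W^\infty$ in the first $|W|+m-1$ letters.
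\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the closed path of $W$ in $G_{m-1}$ has distinct vertices, and (iii) is immediate from the correspondence between words and closed paths.

For (ii), fix $w\in A^{m-2}$. The edges $awc$, with $a,c\in A$, join every vertex $aw$ to every vertex $wc$, in the pattern of the complete bipartite graph $K_{k,k}$. The deleted edges among them form a matching, and at most one is deleted if $m-2\geq n$. Now $K_{k,k}$ stays connected after the removal of a matching if $k\geq3$, and after the removal of one edge if $k\geq 2$. So the endpoints of each deleted edge are still connected in $X$. Since $G_{m-1}$ is connected, so is $X$.
\end{proof}

The geometric mean of the first $i$ terms of a nondecreasing positive sequence is nondecreasing in $i$. With the convention $(-1)!=1$, this gives
\begin{equation}\label{factorial}
i!\leq(d!)^{i/d},\qquad (i-1)!\leq((d-1)!)^{i/d}\qquad(d\geq1,\ 0\leq i\leq d).
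\end{equation}

Both of our lower bounds use the following form of the mass distribution principle.

\begin{lemma}\label{lemmass}
Let $(L_j)_{j\geq1}$ be positive integers with $2\leq L_{j+1}/L_j\leq\Lambda$, and let $W_j\in A^{L_j}$ be random words, each a prefix of the next. Let $\theta_j\geq0$ and $\varepsilon>0$. Suppose that for every $j$, every possible value $W$ of $W_j$, and every word $\tau$ with $L_j\leq|\tau|\leq L_{j+1}$,
\[
\Prob(W_{j+1}\text{ begins with }\tau\mid W_j=W)\leq\exp\big(-\theta_j(|\tau|-L_j)+\varepsilon L_{j+1}\big).
\]
Let $\Omega$ be the set of $\omega\in A^\N$ whose prefix of length $L_j$ is a possible value of $W_j$ for every $j$. Then, with $\Theta_j=\sum_{i<j}\theta_i(L_{i+1}-L_i)$,
\[
\HD(\pi(\Omega))\geq\frac1{\log b}\Big(\liminf_{j\to\infty}\frac{\Theta_j}{L_j}-2\Lambda\varepsilon\Big).
\]
\end{lemma}

\begin{proof}
The common extension $\omega$ of the $W_j$ lies almost surely in the compact set $\Omega$. Let $L_j\leq|\tau|\leq L_{j+1}$. We multiply the conditional probabilities and use $\sum_{i\leq j+1}L_i\leq2L_{j+1}\leq2\Lambda|\tau|$ to get
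\[
\Prob(\omega\text{ begins with }\tau)\leq\exp\big(-\Theta_j-\theta_j(|\tau|-L_j)+2\Lambda\varepsilon|\tau|\big).
\]
The function $t\mapsto\Theta_j+\theta_j(t-L_j)$ is affine, and equals $\Theta_j$ at $L_j$ and $\Theta_{j+1}$ at $L_{j+1}$. Its value at $|\tau|$ is therefore at least $|\tau|\min(\Theta_j/L_j,\Theta_{j+1}/L_{j+1})$.

So if $s$ is smaller than the claimed bound, the probability is at most $b^{-s|\tau|}$ for all long $\tau$. A set of diameter less than $b^{-N}$ meets at most two closed $b$-adic intervals of length $b^{-N}$. Hence the law $\mu$ of $\pi(\omega)$ satisfies $\mu(U)=O(\operatorname{diam}(U)^s)$ for small sets $U$, and the mass distribution principle \cite[Principle 4.2]{Falconer} gives $\HD(\pi(\Omega))\geq s$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}

For $m>n$, put
\[
\Phi(n,m)=k^{m-1}\log(k!)-k^n\log k=(\beta_kk^m-k^n)\log k.
\]
For $B=\{n_1<n_2<\cdots\}$ we have
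\[
\sum_{i<j}\Phi(n_i,n_{i+1})=\Big(\beta_kk^{n_j}-(1-\beta_k)\sum_{i<j}k^{n_i}-\beta_kk^{n_1}\Big)\log k,
\]
and therefore
\begin{equation}\label{limit}
\liminf_{j\to\infty}\frac1{k^{n_j}\log b}\sum_{i<j}\Phi(n_i,n_{i+1})=\big(\beta_k-(1-\beta_k)\rho(B)\big)\delta.
\end{equation}

\subsection{The upper bound}

We claim that a de Bruijn sequence $\sigma$ of order $n$ has at most $k^{m-n}e^{\Phi(n,m)}$ extensions to a de Bruijn sequence of order $m>n$. Such an extension traces an Eulerian path in $G_{m-1}$. This path is determined by its first vertex together with the order in which the edges leaving each vertex are used.

If $|\sigma|\geq m-1$, then $\sigma$ determines the first vertex and the first $k^n+n-m$ edges, and these edges leave distinct vertices. This allows at most $(k!)^{k^{m-1}}k^{-(k^n+n-m)}$ possibilities. If $|\sigma|<m-1$, there are $k^{m-n-k^n}$ choices for the first vertex, and we get the same bound. This proves the claim.

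It follows that $S(B)$ is covered by
\[
O\Big(k^{n_j}\exp\sum_{i<j}\Phi(n_i,n_{i+1})\Big)
\]
intervals of length at most $b^{-k^{n_j}}$, for every $j$. The upper bound now follows from \eqref{limit}.

\subsection{The lower bound}

We show that the count above is essentially attained, by a family of extensions that branches at a steady rate.

\begin{proposition}\label{propextend}
Fix $\varepsilon>0$ and an integer $\Delta\geq1$, with $\Delta\geq2$ if $k=2$. Let $n$ be sufficiently large in terms of $k,\Delta,\varepsilon$, let $m=n+\Delta$, and let $W$ be a de Bruijn cycle of order $n$. Then there is a random de Bruijn cycle $W'$ of order $m$, of the form in Lemma \ref{lemextend}(iii), such that whenever $k^n\leq|\tau|\leq k^m$,
\[
\Prob(W'\text{ begins with }\tau)\leq\exp\big(-\theta(|\tau|-k^n)+\varepsilon k^m\big),\qquad\text{where }\theta=\frac{\Phi(n,m)}{k^m-k^n}.
\]
\end{proposition}

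\begin{proof}
Let $X$, $x_0$, and $d_x$ be as in Lemma \ref{lemextend}. All asymptotic notation refers to $n\to\infty$ and is uniform in $W$. The graph $X$ has $M=k^m-k^n$ edges, and $\prod_xd_x!=e^{\Phi(n,m)}$. Give each edge $e$ leaving $x$ the weight
\[
g(e)=\frac{\log(d_x!)}{d_x}\in[0,\log k].
\]
The average weight of an edge is then $\theta$. Put $\eta=\varepsilon/4$.

A \emph{transition system} is a permutation $\phi$ of the edges of $X$ such that $\phi(e)$ always starts where $e$ ends. It amounts to a bijection from incoming to outgoing edges at each vertex, so there are $e^{\Phi(n,m)}$ transition systems. Those with a single cycle are the Eulerian circuits of $X$, taken up to rotation.

\smallskip
\emph{Step 1: a random walk.} Let $e_0$ be a uniformly random edge of $X$, and let $e_{t+1}$ be uniform among the edges that start where $e_t$ ends. This walk is stationary, by Lemma \ref{lemextend}(i).

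For a vertex $x\in A^{m-1}$, let $s(x)$ be the largest $s\in\{0,\ldots,\Delta-1\}$ such that the suffix of $x$ of length $n+s$ is a cyclic block of $W$. The last $n$ letters of $x$ occur exactly once as a cyclic block of $W$; let $a$ be the letter that follows this occurrence. If $s(x)<\Delta-1$, then $d_x=k$, the edge $xa$ increases $s$ by one, and the other edges leaving $x$ reset $s$ to $0$. If $s(x)=\Delta-1$, then $xa$ has been deleted, and all the remaining edges reset $s$ to $0$.

The values of $s$ at the initial vertices of $e_0,e_1,\ldots$ therefore form a stationary irreducible Markov chain on $\{0,\ldots,\Delta-1\}$, whose law depends only on $k$ and $\Delta$. The weight $g(e_t)$ is a fixed function of the state of this chain. By the ergodic theorem, there is $T=T(k,\Delta,\eta)$ such that
\begin{equation}\label{ergodic}
\mathbb E\Big|\frac1T\sum_{t=0}^{T-1}g(e_t)-\theta\Big|\leq\frac\eta2.
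\end{equation}

\smallskip
\emph{Step 2: random transition systems.} Define
\[
D(\phi)=\sum_e\Big|\frac1T\sum_{t=0}^{T-1}g(\phi^te)-\theta\Big|.
\]
Choose $\phi$ and $e$ uniformly and independently. Any path of $T$ edges with distinct terminal vertices has the same probability of being $(\phi^te)_{t<T}$ as of being $(e_t)_{t<T}$.

The graph $G_{m-1}$ has $k^t$ closed paths of length $t$, so at most $2k^T$ vertices lie on a closed path of length at most $T$. By stationarity, the probability that $(e_t)_{t<T}$ repeats a terminal vertex is at most $2Tk^{T+1}/M=o(1)$. Thus \eqref{ergodic} gives $\mathbb ED(\phi)\leq\eta M$ for large $n$. By Markov's inequality, at least half of all transition systems satisfy $D(\phi)\leq2\eta M$.

\smallskip
\emph{Step 3: joining cycles.} A transition system has at most $2k^{m/2}$ cycles of length at most $m/2$, and at most $2k^m/m$ longer ones. So it has at most $c=2k^{m/2}+2k^m/m=o(M)$ cycles.

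If $\phi$ has more than one cycle, then two of its cycles pass through a common vertex, because $X$ is connected. Exchanging the values of $\phi$ on two edges entering that vertex, one from each cycle, merges the two cycles. Repeating this, we assign to each $\phi$ a transition system $\hat\phi$ with a single cycle that differs from $\phi$ on at most $2c$ edges.

Each $\hat\phi$ arises from at most $\sum_{i\leq2c}\binom Mik^i=e^{o(M)}$ systems $\phi$. Also, $(\phi^te)_{t<T}=(\hat\phi^te)_{t<T}$ for all but at most $2cT$ edges $e$, so $D(\hat\phi)\leq D(\phi)+o(M)$. Hence for large $n$, the set $\mathcal E$ of single-cycle transition systems $\psi$ with $D(\psi)\leq3\eta M$ satisfies
\begin{equation}\label{manycircuits}
\#\mathcal E\geq\exp(\Phi(n,m)-o(M)).
\end{equation}

\smallskip
\emph{Step 4: initial segments.} Read each member of $\mathcal E$ as an Eulerian circuit beginning with one fixed edge leaving $x_0$. Let $\gamma$ be an initial segment, of length $l$, of one of these circuits $\psi$. Replacing each $g(e)$ by $\frac1T\sum_{t<T}g(\psi^te)$ changes the total weight of $\gamma$ by at most $T\log k$. Therefore
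\[
\sum_{e\in\gamma}g(e)\geq\theta l-3\eta M-T\log k.
\]
Suppose that $\gamma$ uses $j_x$ of the edges leaving $x$. By \eqref{factorial}, the number of Eulerian circuits that begin with $\gamma$ is at most
\[
\prod_x(d_x-j_x)!\leq\prod_x(d_x!)^{1-j_x/d_x}=\exp\Big(\Phi(n,m)-\sum_{e\in\gamma}g(e)\Big).
\]
By \eqref{manycircuits}, a uniformly random member of $\mathcal E$ begins with $\gamma$ with probability at most $\exp(-\theta l+3\eta M+o(M))$.

Let $W'$ be the de Bruijn cycle given by this random circuit. A prefix $\tau$ of $W'$ determines the first $\max(0,|\tau|-k^n-m+1)$ edges of the circuit. Since $\theta m=o(M)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thmmain}]
Suppose first that all gaps of $B$ are at most $\Delta$, and fix $\varepsilon>0$. We construct de Bruijn cycles $W_j$ of order $n_j$, each obtained from the previous one as in Lemma \ref{lemextend}(iii). (If $k=2$ and $\{1,2\}\subset B$, we start instead with $W_1=01$ and $W_2=0110$, up to renaming the letters.) The first few are chosen deterministically. Once $n_j$ is large enough, $W_{j+1}$ is chosen at random by Proposition \ref{propextend}.

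The limit $\omega$ agrees with $W_j^\infty$ in the first $k^{n_j}+n_j-1$ letters, so $\pi(\omega)\in S(B)$. We apply Lemma \ref{lemmass} from the first random stage onwards, with $L_j=k^{n_j}$ and $\Lambda=k^\Delta$. Discarding finitely many stages does not affect \eqref{limit}, so
\[
\HD(S(B))\geq\big(\beta_k-(1-\beta_k)\rho(B)\big)\delta-\frac{2k^\Delta\varepsilon}{\log b}.
\]
Now let $\varepsilon\to0$.

For general $B$, fix $\Delta\geq2$, and form $B'\supset B$ by cutting every gap longer than $2\Delta$ into gaps with lengths in $[\Delta,2\Delta]$. Each new element is at distance at least $\Delta$ from all other elements of $B'$. So the new elements add at most $2k^{-\Delta}$ to the sum defining $\rho$ at an old element, and the whole sum at a new element is at most $2k^{-\Delta}$. Thus $\rho(B')\leq\rho(B)+2k^{-\Delta}$. Since $S(B')\subset S(B)$ and $B'$ has bounded gaps, the result follows on letting $\Delta\to\infty$.
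\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain}]
We have $\rho(\Delta\N)=1/(k^\Delta-1)$. Taking $\Delta=1$ gives the formula for totally de Bruijn expansions. Letting $\Delta\to\infty$ shows that the uniformly de Bruijn points have dimension at least $\beta_k\delta$.

The reverse inequality is proved as in \cite{FMS}. There are at most $k^{m-1}(k!)^{k^{m-1}}$ de Bruijn sequences of order $m$, and each determines an interval of length at most $b^{-k^m}$. The sum of the $s$th powers of all these lengths is finite when $s>\beta_k\delta$. A point with an infinitely de Bruijn expansion lies in such intervals for infinitely many $m$, so these points form a set of dimension at most $\beta_k\delta$.
\end{proof}

\section{Approximation with respect to the symbolic height}\label{secheight}

Each $r\in F\cap\Q$ has an eventually periodic expansion
\[
r=0.\tau_1\cdots\tau_i\overline{\tau_{i+1}\cdots\tau_j}\qquad(0\leq i<j)
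\]
with digits in $A$. With $i$ and $j$ minimal, the \emph{symbolic height} of $r$ is $H_\sym(r)=b^j-b^i$. Note that $H_\sym(r)\,r$ is an integer. If $r$ has two expansions with digits in $A$, either may be used in what follows. The Dirichlet-type theorem of \cite[Corollary 2.2 and its proof]{BFR}, as stated in \cite[Section 6]{FMS}, says that every $x\in F$ satisfies $|x-r|<\psi_*(H_\sym(r))$ for infinitely many $r\in F\cap\Q$, where
\[
\psi_*(q)=\frac1{q(\log_bq)^{1/\delta}}.
\]

\begin{definition}[\cite{FS,FMS}]
A point $x\in F$ is \emph{badly symbolically approximable} if there is $\kappa>0$ such that $|x-r|\geq\kappa\psi_*(H_\sym(r))$ for all $r\in F\cap\Q$.\footnote{We disregard the height $1$, at which $\psi_*$ is undefined. It occurs only for $b=2$ and $r\in\{0,1\}$.}
\end{definition}

Write $\|\cdot\|$ for the distance to the nearest integer.

\begin{theorem}\label{thmjarnik}
For every $b$ and $A$, the set
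\[
\Big\{x\in F:\ \inf_{0\leq i<j}j^{1/\delta}\,\|b^jx-b^ix\|>0\Big\}
\]
has Hausdorff dimension $\delta$.
\end{theorem}

\begin{corollary}[Conjectured in \cite{FMS}]\label{corjarnik}
For every $b$ and $A$, the set of badly symbolically approximable points of $F$ has Hausdorff dimension $\HD(F)$.
\end{corollary}

\begin{proof}
Let $x$ belong to the set in Theorem \ref{thmjarnik}, with infimum $c>0$. If $q=b^j-b^i\geq2$ and $p\in\Z$, then
\[
|x-p/q|\geq\frac{\|qx\|}{q}\geq\frac c{q\,j^{1/\delta}}.
\]
Since $q\geq b^{j-1}$ and $q\geq 2$, we have $j\leq(1+\log_2b)\log_bq$. So $x$ is badly symbolically approximable.
\end{proof}

\begin{remark}
The proof does not use that $p/q\in F$. The corollary also shows that $\psi_*$ cannot be replaced by a function of smaller order in the Dirichlet-type theorem, which \cite{FMS} proves under strong separation. We make no claim about the analogous problem in which the height of a rational is its reduced denominator.
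\end{remark}

\section{Proof of Theorem \ref{thmjarnik}}

By Corollary \ref{cormain}, de Bruijn sequences are too scarce to prove the theorem. We therefore start from a de Bruijn cycle of order $m$ and reshuffle it at places about $R$ letters apart. At each place the next $R$ letters are almost free, so little entropy is lost. The cost is that blocks of length $m$ may now repeat, but blocks of length $m+R$ do not. A small restriction on the reshuffling takes care of numbers that are close without sharing many digits.

Write $\bar b=b-1$. Two words in $A^n$ are \emph{neighbors} if, read as integers in base $b$, they differ by $1$ modulo $b^n$. A pair of neighbors is either $\{\bar b^{\,n},0^n\}$ or of the form
\[
\{wa\bar b^{\,t},\ w(a+1)0^t\}\qquad(t\geq0),
\]
where exponents denote repetition of a letter. We call a word \emph{$n$-separated} if it is $n$-simple and no two of its cyclic $n$-blocks are neighbors.

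Fix an integer $R\geq4$, and put
\[
K=k^R,\qquad h=R^2,\qquad C=h+5R,\qquad\theta=\Big(\frac1R-\frac1h\Big)\log\frac K{11}.
\]
Then $\theta>0$, and $\theta\to\log k$ as $R\to\infty$.

\begin{proposition}\label{propshuffle}
Fix $\varepsilon>0$, and let $m$ be sufficiently large in terms of $k,R,\varepsilon$.
\begin{itemize}
\item[(i)] There is an $(m+C)$-separated word of length $k^m$.
\item[(ii)] Let $W$ be $(m-R)$-separated, with $|W|\geq m+R$. Then there is a random $(m+C)$-separated word $W'$ of length $k^m$, beginning with $W$, such that whenever $|W|\leq|\tau|\leq k^m$,
\[
\Prob(W'\text{ begins with }\tau)\leq\exp\big(-\theta(|\tau|-|W|)+\varepsilon k^m\big).
\]
\end{itemize}
\end{proposition}

The proof occupies the next three subsections, in which $\ell=m-R$.

\subsection{Markers and cores}

A \emph{marker} is a word $ac^h$, where $a,c\in A$ are distinct. Two different occurrences of markers in a word end at least $h$ positions apart, since they belong to different maximal runs of length at least $h$.

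If $v\in A^\ell$ contains a marker, let $t(v)$ be the number of letters of $v$ that come after its last marker. We call $v$ a \emph{core} if $t(v)$ is a positive multiple of $R$.

\begin{lemma}\label{lemspacing}
Two different occurrences of cores in a word end at least $R$ positions apart.
\end{lemma}

\begin{proof}
Suppose that cores $v$ and $v'$ end at positions $p$ and $p+d$, where $0<d<R$. As $t(v')\geq R$, the last marker of $v'$ lies within $v$, and it is also the last marker of $v$. Then $t(v')-t(v)=d$, which is not a multiple of $R$.
\end{proof}

Two words of length $\ell$ are \emph{partners} if they have the form
\[
v=wa\bar b^{\,t},\qquad v^*=w(a+1)0^t,\qquad t\in\{h+R,h+2R,\ldots\}.
\]
Partners are neighbors, and both are cores. A core has at most one partner.

We say that $v$ occurs \emph{inside} $z$ if $z=z'vz''$ with $z'$ and $z''$ nonempty. A word of length $m$ is \emph{clean} if no core occurs inside it. By Lemma \ref{lemspacing}, if $v$ is a core and $u\in A^R$, then $uv$ and $vu$ are clean. We call a word $U$ of length $k^m$ \emph{admissible} if
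\begin{itemize}
\item every clean word occurs exactly once as a cyclic block of $U$, and
\item every word of length $\ell$ occurs exactly $K$ times as a cyclic block of $U$.
\end{itemize}
In particular, de Bruijn cycles of order $m$ are admissible.

Let $U$ be admissible and let $v$ be a core. A \emph{passage at $v$} is a cyclic block $uvu'$ of $U$ with $u,u'\in A^R$. Each of the words $uv$ and $vu'$ occurs exactly once, so the passages at $v$ define a bijection
\[
f_v:A^R\to A^R,\qquad f_v(u)=u'.
\]
Partners $v,v^*$ as above are said to \emph{clash} if there is $u\in A^R$ with $f_v(u)=\bar b^{\,R}$ and $f_{v^*}(u)=0^R$.

\begin{lemma}\label{lemseparated}
An admissible word in which no partners clash is $(m+C)$-separated.
\end{lemma}

\begin{proof}
Every word of length $m+R$ contains a clean word. Indeed, either its first $m$ letters are clean, or a core $v$ occurs inside them, and then $v$ together with the next $R$ letters is clean. Hence an admissible word $U$ is $(m+R)$-simple. In particular, $U^\infty$ has no run of more than $m+R$ equal letters.

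Suppose that two cyclic $(m+C)$-blocks of $U$ are neighbors. They are not constant words, so they have the form
\[
y=wa\bar b^{\,t},\qquad z=w(a+1)0^t,\qquad |w|+1+t=m+C.
\]
Since $U$ is $(m+R)$-simple, we have $|w|<m+R$ and $t\leq m+R$. The first inequality gives $t\geq C-R$. Let $t'$ be the multiple of $R$ with $t-3R\leq t'<t-2R$. Then
\[
h+R\leq t'\leq\ell-1,\qquad |w|=m+C-1-t\geq R+(\ell-1-t').
\]
So $w$ has a suffix $uw'$ with $|u|=R$ and $|w'|=\ell-1-t'$. The words $v=w'a\bar b^{\,t'}$ and $v^*=w'(a+1)0^{t'}$ are partners. Moreover $y$ contains $uv\bar b^{\,R}$ and $z$ contains $uv^*0^R$, so these partners clash.
\end{proof}

\subsection{Reordering loops}

Let $U$ be admissible and let $v$ be a core. The closed path of $U$ in $G_\ell$ visits $v$ exactly $K$ times. Cutting it at these visits, we write it as
\[
P\,Q_1\cdots Q_{K-1}\,P',
\]
where $P$ runs from the starting point to the first visit. With $Q_0=P'P$, each of $Q_0,\ldots,Q_{K-1}$ is a loop from $v$ to $v$ that does not visit $v$ in between.

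A \emph{reordering at $v$} permutes $Q_1,\ldots,Q_{K-1}$ and replaces $U$ by the word of the resulting closed path. The reorderings correspond to the $(K-1)!$ cyclic orders on $Q_0,\ldots,Q_{K-1}$. They have the following properties.

\begin{itemize}
\item[(R1)] \emph{The new word is admissible, and $f_{v'}$ is unchanged for every core $v'\neq v$.}

The number of visits to each vertex is unchanged. Now let $z$ be a word with $|z|>\ell$ such that $v$ does not occur inside $z$. Each cyclic occurrence of $z$ is a subpath of a single loop, so the number of these occurrences is unchanged. This applies to clean words and, by Lemma \ref{lemspacing}, to the words $uv'u'$ with $u,u'\in A^R$.

\item[(R2)] \emph{Prescribing one value of the new $f_v$ is the same as prescribing that one given loop directly follows another in the cyclic order.}

By Lemma \ref{lemspacing} each $Q_i$ has length at least $R$, so it spells a word that begins with $vu_i'$ and ends with $u_iv$, where $u_i,u_i'\in A^R$. By admissibility, $(u_i)$ and $(u_i')$ both enumerate $A^R$. After the reordering, $f_v(u_i)=u_j'$ exactly when $Q_j$ follows $Q_i$.

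\item[(R3)] \emph{Suppose that $U$ begins with an $\ell$-simple word $W$. If $v$ is not a subword of $W$, every reordering at $v$ preserves the prefix $W$. If $v$ is a subword of $W$, every reordering in which $Q_1$ follows $Q_0$ does so.}

In the first case, the first occurrence of $v$ in $U^\infty$ ends after position $|W|$, and $P$ is left in place. In the second case, the second occurrence ends after position $|W|$, and $PQ_1$ is left in place.
\end{itemize}

We will also need a bound for cyclic orders. Among the $(d-1)!$ cyclic orders on $d$ objects, at most $(d-j-1)!$ contain $j\leq d$ distinct prescribed successions. By \eqref{factorial} and the inequality $(d-1)!=d!/d\geq(d/2e)^d$, their proportion is at most
\begin{equation}\label{cyclic}
((d-1)!)^{-j/d}\leq(2e/d)^j.
\end{equation}

\subsection{The random extension}

\begin{proof}[Proof of Proposition \ref{propshuffle}]
Let $W$ be as in (ii). By Lemma \ref{lemextend}, there is a de Bruijn cycle of order $m$ that begins with $W$. List all the cores, putting those that are subwords of $W$ first. Starting from the de Bruijn cycle, perform one random reordering at each core $v$ in turn, as follows.
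\begin{itemize}
\item[(a)] If $v$ is a subword of $W$, choose uniformly among the cyclic orders in which $Q_1$ follows $Q_0$.
\item[(b)] If $v$ is not a subword of $W$ and has a partner earlier in the list, choose uniformly among the cyclic orders for which the two do not clash.
\item[(c)] Otherwise, choose uniformly among all cyclic orders.
\end{itemize}
By (R2), rule (b) forbids a single succession, and so excludes a proportion at most $1/(K-1)\leq1/2$ of the cyclic orders.

Let $W'$ be the final word. By (R1) and (R3), it is admissible and begins with $W$, and each $f_v$ keeps the value it received at the turn of $v$. Since $W$ is $\ell$-separated, two partners cannot both be subwords of $W$. The later of two partners is therefore treated by rule (b). So no partners clash in $W'$, and $W'$ is $(m+C)$-separated by Lemma \ref{lemseparated}. The same procedure, started from any de Bruijn cycle of order $m$ and using only rules (b) and (c), proves (i).

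Now let $\tau$ be a possible prefix of $W'$ with $|\tau|\geq|W|$. Let $j_v$ be the number of occurrences of the core $v$ in $\tau$ that end at a position in
\[
I=\{q\in\N:|W|<q\leq|\tau|-R\},
\]
and let $J=\sum_vj_v$. The passage around each such occurrence lies within $\tau$. So the event that $W'$ begins with $\tau$ prescribes $j_v$ distinct values of $f_v$.

In case (a), none of these values is the one forced by the rule, which comes from the occurrence of $v$ in $W$. To see this, note that $|W|\geq\ell+2R$, so this occurrence has $R$ letters of $W$ on at least one side. Those letters never change, and they identify its passage. The forced passage is thus still at that position in $W'$, and no passage occurs twice.

We apply \eqref{cyclic}, conditionally on all choices made before the turn of $v$. In case (a) we glue $Q_0$ to $Q_1$ and take $d=K-1$. In cases (b) and (c) we take $d=K$, losing a factor of at most $2$ in case (b) when $j_v\geq1$. In every case, the conditional probability that $f_v$ takes the prescribed values is at most $(4e/K)^{j_v}\leq(11/K)^{j_v}$. Hence
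\begin{equation}\label{probbound}
\Prob(W'\text{ begins with }\tau)\leq(11/K)^J.
\end{equation}

It remains to bound $J$ from below. The set $I$ contains at least $(|\tau|-|W|)/R-2$ disjoint windows of $R$ consecutive positions. Let $y_q$ be the subword of $\tau$ of length $\ell$ that ends at position $q$. Consider a window $\{q+1,\ldots,q+R\}$ in which no marker ends, and suppose that $y_{q+R}$ contains a marker. Then $y_{q+1},\ldots,y_{q+R}$ all have the same last marker. So $t(y_{q+1}),\ldots,t(y_{q+R})$ are $R$ consecutive positive integers, and one of these words is a core.

A marker ends in at most $(|\tau|-|W|)/h+1$ of the windows. Since $\tau$ is a prefix of an admissible word, the number of positions $q$ for which $y_q$ contains no marker is at most $K$ times the number of marker-free words of length $\ell$. This is at most
\[
k^m\big(1-k^{-h-1}\big)^{\lfloor\ell/(h+1)\rfloor}=o(k^m)\qquad(m\to\infty).
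\]
Therefore $J\geq(1/R-1/h)(|\tau|-|W|)-o(k^m)$, uniformly in $W$ and $\tau$. Substituting this into \eqref{probbound} proves (ii).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thmjarnik}]
Fix $R\geq4$ and $\varepsilon>0$. Put $\Delta=C+R$ and $m_s=m_1+(s-1)\Delta$ for $s\geq1$. We take $m_1$ so large that Proposition \ref{propshuffle} holds for all $m\geq m_1$, and that $k^{m_s}\geq2(m_s+C+2R)$ for all $s$.

Let $W_1$ be an $(m_1+C)$-separated word of length $k^{m_1}$. Suppose that $W_s$ is $(m_s+C)$-separated and has length $k^{m_s}$. Since $m_s+C=m_{s+1}-R$, we may apply Proposition \ref{propshuffle}(ii) with $m=m_{s+1}$ to obtain a random extension $W_{s+1}$. Let $\Omega$ be the set of possible limits. Lemma \ref{lemmass}, with $\Lambda=k^\Delta$ and every $\theta_s$ equal to $\theta$, gives
\begin{equation}\label{dimOmega}
\HD(\pi(\Omega))\geq\frac{\theta-2k^\Delta\varepsilon}{\log b}.
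\end{equation}

Let $\omega\in\Omega$, $x=\pi(\omega)$, and $0\leq i<j$. Choose the least $s$ with $k^{m_s}\geq2j$, so that $k^{m_s}\leq2k^{m_1+\Delta}j$, and put $n=m_s+C$. As $j+n\leq k^{m_s}$, the words $\omega_{i+1}\cdots\omega_{i+n}$ and $\omega_{j+1}\cdots\omega_{j+n}$ occur at different positions of the $n$-separated word $W_s$. They are therefore neither equal nor neighbors.

Modulo one, $b^ix$ and $b^jx$ lie in the closed $b$-adic intervals of length $b^{-n}$ given by these two words. Those intervals are at distance at least $b^{-n}$ in $\R/\Z$. Using $b=k^{1/\delta}$, we conclude that
\[
\|b^jx-b^ix\|\geq b^{-C}(k^{m_s})^{-1/\delta}\geq b^{-C}\big(2k^{m_1+\Delta}\big)^{-1/\delta}j^{-1/\delta}.
\]
Thus $\pi(\Omega)$ is contained in the set of Theorem \ref{thmjarnik}. Letting first $\varepsilon\to0$ and then $R\to\infty$ in \eqref{dimOmega}, we see that this set has dimension at least $\log k/\log b=\delta$. It is a subset of $F$, so its dimension is exactly $\delta$.
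\end{proof}

\end{document}
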